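\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
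\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{ACC for local volumes via finitely many monotone functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Han, Liu and Qi on the ACC and the
discreteness of local volumes of klt pairs whose ambient germ is analytically
bounded. Both properties follow from one statement: once the local volume and
the coefficients are bounded from below, the local volume is the value, at the
coefficient vector, of one of finitely many monotone functions. The same
estimates also give their theorem on $\delta$-plt blow-ups.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field of characteristic $0$. The
\emph{local volume} of an $n$-dimensional klt singularity $x\in(X,\Delta)$ is
\[
\nvol(x,X,\Delta):=\inf_v A_{(X,\Delta)}(v)^n\cdot\vol(v),
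\]
where $v$ runs over the real valuations centered at $x$ with finite log
discrepancy. C.~Li \cite{Li18} introduced this invariant as the basis of a local
theory of K-stability; see \cite{LLX20} for a survey. In each dimension, local
volumes were conjectured to accumulate only at $0$ when the coefficients of
$\Delta$ lie in a finite set \cite[Question 6.12]{LLX20}, and to satisfy the
ACC when they lie in a DCC set \cite[Conjecture 8.4]{HLS19}.

\subsection{ACC and discreteness of local volumes}

Throughout the paper we fix a $\bQ$-Gorenstein family $B\subset\cX\to B$ of
$n$-dimensional klt singularities (see Section \ref{ss:families}). We write
$(x\in X^{\rm an})\in(B\subset\cX^{\rm an}\to B)$ if
$\widehat{\cO_{X,x}}\cong\widehat{\cO_{\cX_b,b}}$ for a closed point $b\in B$.
Our aim is a short proof of the main theorem of Han, Y.~Liu and Qi.

\begin{theorem}[{\cite[Theorem 1.2]{HLQ23}}]\label{thm:ACC}
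For $I\subset[0,1]$, let $\mathrm{Vol}_I$ be the set of local volumes of the klt
singularities $x\in(X,\sum_{i=1}^m a_i\Delta_i)$ such that
$(x\in X^{\rm an})\in(B\subset\cX^{\rm an}\to B)$, each $a_i$ lies in $I$, and
each $\Delta_i$ is an effective $\bQ$-Cartier Weil divisor.
\begin{enumerate}
\item When $I$ is finite, $\mathrm{Vol}_I$ can accumulate only at $0$.
\item When $I$ is a DCC set, $\mathrm{Vol}_I$ is an ACC set.
\end{enumerate}
\end{theorem}

We deduce both parts from a statement in which no coefficient set appears. For
$\eta,\epsilon>0$, let $\cS_{\eta,\epsilon}$ be the class of klt singularities
$x\in(X,\Delta=\sum_{i=1}^m a_i\Delta_i)$, with $m\ge0$ arbitrary, such that
\begin{itemize}
\item $(x\in X^{\rm an})\in(B\subset\cX^{\rm an}\to B)$,
\item each $\Delta_i$ is an effective $\bQ$-Cartier Weil divisor through $x$,
\item each $a_i$ is a real number $\ge\eta$, and $\nvol(x,X,\Delta)\ge\epsilon$.
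\end{itemize}

\begin{theorem}\label{thm:functions}
For any $\eta,\epsilon>0$ there is a finite set $\cF$ of functions
$\bR_{\ge0}^m\to\bR$ (for various $m$), non-increasing in each variable, such
that every member of $\cS_{\eta,\epsilon}$ satisfies
\[
\nvol(x,X,\Delta)=\Psi(a_1,\dots,a_m)\quad\text{for some }\Psi\in\cF.
\]
\end{theorem}

Theorem \ref{thm:ACC} is now also known without the boundedness assumption.
Xu and Zhuang \cite{XZ24} proved (1) from stable degeneration, the boundedness
of K-semistable log Fano cones, and the constructibility of local volumes.
Han, J.~Liu and Qi \cite{HLQ24} proved (2) from \cite{XZ24} and an ACC theorem
for minimal log discrepancies. We use neither result.

\subsection{Local volumes and $\delta$-plt blow-ups}

Our estimates also recover the companion result of \cite{HLQ23}. It is not
needed for Theorem \ref{thm:ACC}.

\begin{theorem}[{\cite[Theorem 1.7]{HLQ23}}]\label{thm:plt}
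Let $n\ge2$. For any $\eta,\epsilon>0$ there is $\delta>0$ such that every member
of $\cS_{\eta,\epsilon}$ admits a $\delta$-plt blow-up.
\end{theorem}

\noindent\textbf{Sketch of proofs.}
Let $\fm$ be the maximal ideal of $x$. Computing the multiplicity of one
parameter ideal, we show that $\nvol(x,X,\Delta)$ is an infimum over Koll\'ar
components $S$ with $A_X(S)\le C\ord_S\fm$, where $C$ depends only on $n$ and
$\epsilon$. Such an $S$ is an lc place of a bounded complement of $X$, and it
sees the equations of this complement and of the $\Delta_i$ only modulo a fixed
power $\fm^k$. We therefore add $\fm^k$ to all these equations at once. The
resulting ideals form a bounded family, which does not depend on the $a_i$.
Each of its finitely many strata gives one function of the $a_i$.

\medskip
\noindent\textbf{Relation to earlier work.}
The proof in \cite{HLQ23} extends Xu's constructibility theorem
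\cite[Theorem 1.3]{Xu20} to real coefficients. It then shows that truncating
$\Delta$ preserves the local volume, bounds Cartier indices by way of Theorem
\ref{thm:plt}, and passes from (1) to (2) by a Lipschitz estimate. None of these
steps is needed here. Nor do we invoke the constructibility theorem itself, the
rational polytopes of \cite{HLS19}, or the Izumi and properness estimates of
\cite{Li18,BL21}. The deep results that we keep are Birkar's complements, Xu's
invariance of volumes, Li--Xu's approximation by Koll\'ar components, and the
index bound given by Xu--Zhuang's finite degree formula. All four also enter
\cite{HLQ23}, and we apply them only to $\bQ$-divisors.

Several ideas are borrowed. The combination of bounded complements, truncation
and fiberwise log resolutions comes from \cite{Xu20} (see also \cite{BLX22}).
Truncating the boundary is the idea of \cite{HLQ23}, following \cite{dFEM11}.
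Lemma \ref{lem:key} is a form of Zhuang's uniform Izumi inequality
\cite[Section 3]{Zhu24}, and Proposition \ref{prop:proper}(1) is
\cite[Theorem 3.1]{Zhu24} with an explicit constant. Testing the local volume
against a sum of two ideals goes back to \cite[Proposition 4.2]{HLQ23}. Our
contributions are the short proof of these estimates by parameter ideals, and
Theorem \ref{thm:functions}, which keeps the coefficients as variables so that
monotonicity alone gives the ACC.

\section{Preliminaries}

We follow the terminology of \cite{KM98}. In Sections 2--4 we assume $n\ge2$.

\subsection{Divisors over a singularity}\label{ss:divisors}

Let $x\in(X,\Delta)$ be a klt singularity with local ring $(R,\fm)$. We shrink
$X$ around $x$ freely, and all log canonical thresholds are taken at $x$. Our
boundaries are $\bR$-Cartier, so $X$ itself is $\bQ$-Gorenstein and klt. A
\emph{divisor over $x$} is a prime divisor $E$ over $X$ with center $x$. We put
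\[
\fa_j(E):=\{f\in R\mid\ord_Ef\ge j\},\qquad
\vol(E):=\lim_{j\to\infty}\frac{\ell(R/\fa_j(E))}{j^n/n!},
\]
\[
A_\Delta(E):=A_{(X,\Delta)}(E)=A_X(E)-\ord_E\Delta,\qquad
\nvol_\Delta(E):=A_\Delta(E)^n\vol(E).
\]
If $\fb$ is $\fm$-primary and $E$ computes $\lct(X,\Delta;\fb)$, then
$\fb^j\subset\fa_{j\ord_E\fb}(E)$ for all $j$. This gives the inequality of
\cite{Liu18}
\begin{equation}\label{eq:liu}
\nvol(x,X,\Delta)\le\nvol_\Delta(E)\le\lct(X,\Delta;\fb)^n\cdot\e(\fb),
\end{equation}
where $\e$ is the Hilbert--Samuel multiplicity.

We recall how thresholds are computed on a log resolution $W$
(\cite[Corollary 2.31]{KM98}, \cite[Lemma 2.4]{Xu20}). Let $E_1,\dots,E_s$ be
the prime divisors on $W$ that compute a given threshold. The divisors computing
it are exactly the toroidal divisors over $(W,\sum E_j)$. Each is specified by a
stratum of $\sum E_j$ and coprime positive weights on the $E_j$ containing that
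stratum. Its log discrepancy, and its order along any ideal resolved by $W$,
are the corresponding weighted sums of those of the $E_j$.

\subsection{Koll\'ar components}

A divisor $S$ over $x$ is a \emph{Koll\'ar component} of $x\in(X,\Delta)$ if
there is a projective birational morphism $\mu\colon Y\to X$ from a normal
variety, isomorphic over $X\setminus\{x\}$, such that $\mu^{-1}(x)=S$, $-S$ is
$\bQ$-Cartier and $\mu$-ample, and $(Y,S+\mu_*^{-1}\Delta)$ is plt near $S$. If
moreover all exceptional divisors over a neighborhood of $S$ have log
discrepancy $>\delta$ for this pair, $\mu$ is a \emph{$\delta$-plt blow-up}.
Both properties persist when we subtract an effective $\bR$-Cartier divisor from
$\Delta$. In particular $S$ is also a Koll\'ar component of $x\in X$.

\begin{theorem}\label{thm:known}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt singularity, where $\Delta$ is a
$\bQ$-Cartier $\bQ$-divisor.
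\begin{enumerate}
\item \textup{(\cite[Theorem 1.3]{LX20}, \cite[Theorem 1.6]{LX19})}
$\nvol(x,X,\Delta)=\inf_S\nvol_\Delta(S)\le n^n$, where $S$ runs over the
Koll\'ar components of $x\in(X,\Delta)$.
\item \textup{(\cite[Corollary 1.4]{XZ21})} Every $\bQ$-Cartier Weil divisor has
Cartier index at most $n^n/\nvol(x,X)$ at $x$.
\item \textup{(by the summation formula \cite[Corollary 2]{JM08})} For nonzero
ideals $\fa,\fb\subset\fm$,
\[
\lct(X,\Delta;\fa+\fb)\le\lct(X,\Delta;\fa)+\lct(X,\Delta;\fb).
\]
\item \textup{(\cite[Proposition 2.10]{LX20})} The threshold of any
$\fm$-primary ideal is computed by a Koll\'ar component of $x\in(X,\Delta)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{Bir19}, see \cite[Theorem 2.14]{Xu20}}]
\label{thm:complement}
There is a positive integer $N=N(n)$ with the following property. For every
Koll\'ar component $S$ of an $n$-dimensional klt singularity $x\in X$, there is
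a $\bQ$-divisor $D\ge0$ near $x$ such that $(X,D)$ is lc, $N(K_X+D)\sim0$, and
$A_{(X,D)}(S)=0$.
\end{theorem}

\subsection{Families and analytic isomorphisms}\label{ss:families}

A \emph{$\bQ$-Gorenstein family of klt singularities} $B\subset\cX\to B$ is a
flat morphism of normal schemes of finite type, with a section and with
connected normal fibers, such that $K_{\cX/B}$ is $\bQ$-Cartier and
$b\in\cX_b$ is klt for each closed point $b$. This notion is stable under normal
base change \cite[Proposition 8]{BL21}.

A log resolution of the total space of a family is \emph{fiberwise} if it
restricts to a log resolution of every fiber, and all its strata are smooth over
the base with geometrically irreducible fibers. Any log resolution becomes
fiberwise after shrinking the base and passing to a finite \'etale cover
\cite[Definition-Lemma 2.8]{Xu20}. We need the following local version of the
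invariance of log plurigenera \cite{HMX13}.

\begin{theorem}[{\cite[Theorem 2.18]{Xu20}}]\label{thm:invariance}
Let $T\subset\cX'\to T$ be a $\bQ$-Gorenstein family over a smooth variety, and
$G\ge0$ a $\bQ$-Cartier $\bQ$-divisor containing no fiber, such that all
$(\cX'_t,G_t)$ are klt. Let $F$ be a toroidal divisor over a fiberwise log
resolution of $(\cX',G)$, with center $T$ and with $A_{(\cX',G)}(F)<1$. Then
$\vol(F_t)$ does not depend on the closed point $t\in T$.
\end{theorem}

\begin{lemma}\label{lem:analytic}
Let $x\in X$ and $x'\in X'$ be klt singularities with isomorphic complete local
rings. Then one can choose such an isomorphism, and a bijection between the
divisors over $x$ and those over $x'$, so that log discrepancies, volumes, and
orders along corresponding $\fm$-primary ideals are preserved.
\end{lemma}

\begin{proof}
The two germs have a common \'etale neighborhood \cite[Corollary 2.6]{Art69}, so
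we may assume that there is an \'etale morphism $(x'\in X')\to(x\in X)$. The two
local rings then have the same $\fm$-primary ideals. The normalized blow-up of
such an ideal commutes with the base change and has the same fiber over $x'$ as
over $x$. Every divisor over $x$ or $x'$ appears on one of these blow-ups, so
restriction of valuations is a bijection. It preserves log discrepancies and
orders because the base change is \'etale, and it identifies the ideals
$\fa_j(E)$ by flat base change.
\end{proof}

\section{Log canonical thresholds and local volumes}

The results of this section do not involve the family $B\subset\cX\to B$.

\begin{lemma}\label{lem:key}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt singularity, where $\Delta$ is a
$\bQ$-Cartier $\bQ$-divisor. For any Koll\'ar component $S$ of $x\in X$ and any
nonzero $f\in\fm$,
\[
\nvol(x,X,\Delta)\le
2^n\lct(X,\Delta;f)\cdot\ord_S(f)\cdot A_\Delta(S)^{n-1}\vol(S).
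\]
\end{lemma}

\begin{proof}
Put $c:=\lct(X,\Delta;f)$, $d:=\ord_Sf$ and $A:=A_\Delta(S)$. Let
$\mu\colon Y\to X$ extract $S$, and choose $l>0$ such that $-lS$ is Cartier and
$\mu$-free. Take general $h_1,\dots,h_{n-1}\in\fa_l(S)$ and write
\[
\mu^*\dv(f)=dS+D,\qquad \mu^*\dv(h_j)=lS+H_j.
\]
As $S\cap\Supp D$ has dimension at most $n-2$, it does not meet
$H_1\cap\dots\cap H_{n-1}$. Hence the ideal $\fq:=(f^l,h_1^d,\dots,h_{n-1}^d)$
generates $\cO_Y(-ldS)$ near $S$. Thus $\fq$ is $\fm$-primary, the integral
closure of $\fq^j$ is $\fa_{jld}(S)$, and $\e(\fq)=(ld)^n\vol(S)$.

Raising one member of a system of parameters to the $p$-th power multiplies the
multiplicity by $p$. So for positive integers $p,q$, the ideal
$\fb:=(f^p)+(h_1^q,\dots,h_{n-1}^q)$ satisfies
\[
\e(\fb)=p\,(ql)^{n-1}d\vol(S),\qquad
\lct(X,\Delta;\fb)\le\frac cp+\frac A{ql},
\]
where the inequality is Theorem \ref{thm:known}(3). Since $c$ and $A$ are
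positive rational numbers, we can choose $p,q$ with $c/p=A/(ql)$. Then
$\lct(X,\Delta;\fb)^n\le2^n(c/p)(A/(ql))^{n-1}$, and \eqref{eq:liu} gives the
lemma.
\end{proof}

For $\epsilon>0$ we set
\[
C_0:=2^{n+1}n^n/\epsilon,\qquad C:=2^{n+1}(1+C_0),
\]
and we let $\cK$ be the set of Koll\'ar components $S$ of $x\in X$ with
$A_X(S)\le C\ord_S\fm$.

\begin{proposition}\label{prop:proper}
Let $x\in(X,\Delta=\sum a_i\Delta_i)$ be an $n$-dimensional klt singularity with
$\nvol(x,X,\Delta)\ge\epsilon$, where the $a_i$ are positive real numbers and
the $\Delta_i$ are effective $\bQ$-Cartier Weil divisors. Then
\begin{enumerate}
\item $\ord_E\Delta\le C_0A_\Delta(E)$ for every prime divisor $E$ over $X$
whose center contains $x$;
\item $\nvol(x,X,\Delta)=\inf_{S\in\cK}\nvol_\Delta(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that the $a_i$ are rational.

(1) We may assume that $x\in\Supp\Delta$. By Theorem \ref{thm:known}(1), there
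is a Koll\'ar component $S_0$ of $x\in X$ with $A_X(S_0)^n\vol(S_0)\le2n^n$.
Both $\ord_{S_0}\Delta$ and $A_\Delta(S_0)$ are at most $A_X(S_0)$. Applying
Lemma \ref{lem:key} to $S_0$ and an equation of a multiple of $\Delta$, we get
$\epsilon\le2^{n+1}n^n\lct(X,\Delta;\Delta)$, which is (1).

(2) By Theorem \ref{thm:known}(1), it suffices to show that every Koll\'ar
component $S$ of $x\in(X,\Delta)$ with $\nvol_\Delta(S)\le2\nvol(x,X,\Delta)$
lies in $\cK$. Choose $f\in\fm$ with $\ord_Sf=\ord_S\fm$. As
$\lct(X,\Delta;f)\le1$, Lemma \ref{lem:key} gives
$A_\Delta(S)\le2^{n+1}\ord_S\fm$. By (1),
$A_X(S)\le(1+C_0)A_\Delta(S)\le C\ord_S\fm$.

In general, let $\Delta'=\sum a_i'\Delta_i$ with $a_i'$ rational and
$0<a_i'\le a_i$. Then $\nvol(x,X,\Delta')\ge\epsilon$, so the proposition holds
for $\Delta'$. Letting $a_i'\to a_i$ gives (1). For any valuation $v$ centered
at $x$ with finite log discrepancy,
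\[
\inf_{S\in\cK}\nvol_\Delta(S)\le\inf_{S\in\cK}\nvol_{\Delta'}(S)
=\nvol(x,X,\Delta')\le A_{(X,\Delta')}(v)^n\vol(v).
\]
Letting $a_i'\to a_i$ and then taking the infimum over $v$ gives one inequality
in (2). The other holds by definition.
\end{proof}

\section{Volume functions of truncated singularities}

\begin{definition}\label{def:Phi}
Let $x\in X$ be a klt singularity, $k$ a positive integer, and
$g,f_1,\dots,f_m\in\fm$. Put $\fc:=(g)+\fm^k$ and $\fb_i:=(f_i)+\fm^k$. For
$u\in\bR_{\ge0}^m$, define
\[
A_u(E):=A_X(E)-\sum_{i=1}^m u_i\ord_E\fb_i,\qquad
\Phi(u):=\inf_E\ \max\{A_u(E),0\}^n\cdot\vol(E),
\]
where the infimum runs over the divisors $E$ that compute $\lct(X;\fc)$. We call
$\Phi$ the \emph{volume function} of these data. It is non-increasing in each
variable.
\end{definition}

\begin{proposition}\label{prop:finite}
Fix $k$ and $m$. As $(x\in X^{\rm an})\in(B\subset\cX^{\rm an}\to B)$ and
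$g,f_1,\dots,f_m$ vary, only finitely many volume functions occur.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:analytic}, we may assume that $x\in X$ is a fiber
$b\in\cX_b$. Passing to a finite cover of the section by open sets, we may also
assume that $B$ and $\cX$ are affine. Let $J=(z_1,\dots,z_e)$ be the ideal of
the section. Let $P=B\times\mathbb{A}^L$ parametrize a point of $B$ together
with $m+1$ polynomials in the $z_j$, of degree $<k$ and without constant term.
Adding $J^k$ to the universal polynomials gives ideals
$\tilde\fc,\tilde\fb_1,\dots,\tilde\fb_m$ on $\cX\times_BP$. Every tuple
$(\fc,\fb_1,\dots,\fb_m)$ is their restriction to the fiber over some closed
point $t\in P$. Write $\Phi_t$ for its volume function.

By Noetherian induction, it is enough to show that $\Phi_t$ is constant on a
dense open subset of any subvariety $T\subset P$. For this we may replace $T$ by
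open subsets and finite \'etale covers. So we assume that $T$ is smooth and,
after shrinking $\cX_T:=\cX\times_BT$ around the section, that all fibers are
klt.

Let $\cW\to\cX_T$ be a log resolution of $\tilde\fc\prod\tilde\fb_i$, and let
$c$ be the log canonical threshold of $\tilde\fc$ at the generic point of the
section. Choose an integer $p>c$ and general elements $g_1,\dots,g_p$ of
$\tilde\fc$, and put $G:=\frac1p\sum\dv(g_j)$. By Bertini's theorem $\cW$ also
resolves $G$. We may assume that it is a fiberwise log resolution and that $G$
contains no fiber. Each component of its simple normal crossing divisor then
restricts to a prime divisor on each fiber, with the same log discrepancy and
the same orders along our ideals. In particular,
$\lct(\cX_t;\tilde\fc_t)=c$ for all $t$.

Let $E_1,\dots,E_s\subset\cW$ be the components computing $c$. By Section
\ref{ss:divisors}, the divisors computing $\lct(\cX_t;\tilde\fc_t)$ are exactly
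the restrictions $F_t$ of the toroidal divisors $F$ over $(\cW,\sum E_j)$, and
$A_u(F_t)$ does not depend on $t$. Given $F$, take a rational number $\lambda<c$
so close to $c$ that
\[
A_{(\cX_T,\lambda G)}(F)=(c-\lambda)\ord_F\tilde\fc<1.
\]
The pairs $(\cX_t,\lambda G_t)$ are klt, so by Theorem \ref{thm:invariance}
$\vol(F_t)$ does not depend on $t$ either. Hence $\Phi_t$ is constant on $T$.
\end{proof}

\section{Proofs of main results}

\subsection{Discreteness and ACC for local volumes}

\begin{proof}[Proof of Theorem \ref{thm:functions}]
Let $x\in(X,\Delta)$ belong to $\cS_{\eta,\epsilon}$. If $n=1$, the local volume
is $1-\sum d_ia_i$, where the multiplicities $d_i$ of the $\Delta_i$ at $x$ are
positive integers with $\sum d_i<1/\eta$. There are finitely many such
functions. So assume $n\ge2$. With $N$ as in Theorem \ref{thm:complement}, put
\[
r:=\lceil n^n/\epsilon\rceil!,\qquad k:=\lceil rC\max\{N,1/\eta\}\rceil,\qquad
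u:=(a_1/r,\dots,a_m/r).
\]
By Theorem \ref{thm:known}(2), $r$ times any $\bQ$-Cartier Weil divisor is
Cartier at $x$. Write $r\Delta_i=\dv(f_i)$ with $f_i\in\fm$. For $g\in\fm$, let
$\Phi_g$ be the volume function of $k,g,f_1,\dots,f_m$. Since $f_i\in\fb_i$, we
have $A_u(E)\ge A_\Delta(E)$ for every divisor $E$ over $x$. Therefore
\begin{equation}\label{eq:lower}
\Phi_g(u)\ge\nvol(x,X,\Delta)\quad\text{for all }g\in\fm.
\end{equation}

The set $\cK$ is nonempty by Proposition \ref{prop:proper}(2). For any $S\in\cK$,
\begin{equation}\label{eq:orders}
\sum_{i=1}^m\ord_Sf_i\le\frac r\eta\ord_S\Delta\le\frac r\eta A_X(S)
\le k\ord_S\fm.
\end{equation}
It follows that $m\le k$, and that $\ord_S\fb_i=\ord_Sf_i$ for each $i$. Thus
$A_u(S)=A_\Delta(S)$.

Let $D$ be the divisor given by Theorem \ref{thm:complement} for $S$. As $ND$ is
a $\bQ$-Cartier Weil divisor, $rND=\dv(g)$ for some $g\in\fm$. For
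$\fc=(g)+\fm^k$ and every divisor $E$ over $x$, log canonicity of $(X,D)$ gives
\[
\ord_E\fc\le\ord_Eg\le rNA_X(E).
\]
Both inequalities are equalities for $E=S$, because
$\ord_Sg=rNA_X(S)\le k\ord_S\fm$. So $S$ computes $\lct(X;\fc)$, and
$\Phi_g(u)\le\nvol_\Delta(S)$ for this $g$.

Combining this with \eqref{eq:lower} and Proposition \ref{prop:proper}(2), we
obtain
\[
\nvol(x,X,\Delta)=\inf_{g\in\fm}\Phi_g(u).
\]
Since $m\le k$, Proposition \ref{prop:finite} shows that the $\Phi_g$ belong to
a finite set depending only on $k$ and the family. In particular the infimum is
attained. We take for $\cF$ the functions $a\mapsto\Phi(a/r)$ with $\Phi$ in
this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ACC}]
In both cases the nonzero elements of $I$ have a lower bound $\eta>0$. Discard
the terms $a_i\Delta_i$ that vanish near $x$. Then every element of
$\mathrm{Vol}_I$ that is at least $\epsilon>0$ has the form
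$\Psi(a_1,\dots,a_m)$, with $a_i\in I$ and $\Psi$ in the finite set $\cF$ of
Theorem \ref{thm:functions}. If $I$ is finite, there are finitely many such
values. This proves (1).

Suppose that $I$ is a DCC set and that $\mathrm{Vol}_I$ contains a strictly
increasing sequence. We may assume that its terms are at least some
$\epsilon>0$. After passing to a subsequence, they are all given by the same
$\Psi$, and each coordinate $a_i$ is non-decreasing along the sequence. The
values of $\Psi$ are then non-increasing, a contradiction. This proves (2).
\end{proof}

\subsection{Existence of $\delta$-plt blow-ups}

Step 2 below uses tie-breaking as in \cite[Lemma 1]{Xu14}, and Step 3 is the
argument of \cite[Theorem 4.1]{Zhu24}. All constants depend only on
$\eta,\epsilon$ and the family.

\begin{proof}[Proof of Theorem \ref{thm:plt}]
\emph{Step 1: rounding up the coefficients.}
Let $l:=\lceil2C_0/\eta\rceil$ and
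$\Delta^+:=\sum\frac{\lceil la_i\rceil}l\Delta_i$. Then
$0\le\Delta^+-\Delta\le\frac1{2C_0}\Delta$, so Proposition \ref{prop:proper}(1)
gives $A_{\Delta^+}(E)\ge\frac12A_\Delta(E)$ whenever the center of $E$ contains
$x$. Hence $x\in(X,\Delta^+)$ is klt, and its local volume is at least
$2^{-n}\epsilon$ by Theorem \ref{thm:known}(1). Replacing $\Delta$ by $\Delta^+$
and $\epsilon$ by $2^{-n}\epsilon$, we may assume that $l\Delta$ is integral. From
now on $C_0$ and $C$ refer to the new $\epsilon$.

\smallskip
\emph{Step 2: a Koll\'ar component of bounded log discrepancy.}
Define $r,u,f_i$ as in the proof of Theorem \ref{thm:functions}, and recall that
$m$ is bounded. This time put $k:=\lceil rC_0C/\eta\rceil$ and
$\fb_i:=(f_i)+\fm^k$. Let $\cE$ be the set of divisors computing
$\lct(X,\Delta;\fm)$. This threshold is at most $C$, since $\cK\ne\emptyset$.
For $E\in\cE$, Proposition \ref{prop:proper}(1) gives
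\[
\ord_Ef_i\le\frac r\eta C_0A_\Delta(E)\le k\ord_E\fm,
\]
so $A_u(E)=A_\Delta(E)$. As $A_u\ge A_\Delta$ in general, $\cE$ is also the set
of divisors over $x$ that minimize $A_u(E)/\ord_E\fm$. By Lemma
\ref{lem:analytic}, we can therefore study $\cE$ on a fiber $\cX_b$.

Stratify the parameter space $P$ as in the proof of Proposition
\ref{prop:finite}, using resolutions that are composites of blow-ups with
centers over a set of codimension at least $2$. We obtain a constant $A_0\ge1$
and a log resolution $\pi\colon W\to\cX_b$ of $\fm\prod\fb_i$ whose exceptional
divisors have log discrepancy at most $A_0$ for $\cX_b$. It carries an effective
exceptional divisor $F$ with $-F$ $\pi$-ample. The set $\cE$ consists of the
toroidal divisors over $(W,\sum E_j)$, where the $E_j$ are the members of $\cE$
on $W$.

After perturbing $F$ and taking a multiple, we may assume that $-F$ is
$\pi$-free and that the ratios $\ord_{E_j}F/\ord_{E_j}\fm$ are positive and
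distinct. Let $S$ be the $E_j$ with the largest ratio, and put
$\fa:=\pi_*\cO_W(-F)+\fm^p$ with $p\gg0$. Then $\ord_E\fa=\ord_EF$ for all
$E\in\cE$, so $S$ is the only member of $\cE$ that maximizes
$\ord_E\fa/\ord_E\fm$.

Now view $S$ and the $\fm$-primary ideal $\fa$ on $X$. On a log resolution of
$(X,\Delta)$ and $\fm\fa$, one sees that for $q\gg0$ every divisor computing
$\lct(X,\Delta;\fm^q\fa)$ lies in $\cE$. Hence $S$ is the only divisor computing
this threshold. By Theorem \ref{thm:known}(4), $S$ is a Koll\'ar component of
$x\in(X,\Delta)$, and by construction $A_X(S)\le A_0$.

\smallskip
\emph{Step 3: bounding the index.}
Let $\mu\colon Y\to X$ extract $S$, and let $E$ be a divisor over a closed point
$y\in S$. Since $(Y,S)$ is lc near $S$,
\[
A_X(E)=A_{(Y,S)}(E)+A_X(S)\ord_ES\le A_0\,A_Y(E).
\]
The volume of $E$ over $x$ is at most its volume over $y$, because
$\cO_{X,x}\subset\cO_{Y,y}$. Thus $\nvol(y,Y)\ge\epsilon/A_0^n$ by Theorem
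\ref{thm:known}(1). By Theorem \ref{thm:known}(2), there is a constant $r'$ such
that $r'l(K_Y+S+\mu_*^{-1}\Delta)$ is Cartier near $S$. The positive log
discrepancies of $(Y,S+\mu_*^{-1}\Delta)$ near $S$ are therefore at least
$1/(r'l)$, and we may take $\delta:=1/(2r'l)$.
\end{proof}

\end{document}
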